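# Dynamical scaling and self-similar shattering for the collision-induced breakage equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the dynamical scaling hypothesis for the collision-induced breakage equation with large classes of homogeneous kernels that are not of product form. There is a unique self-similar profile, and it attracts every mass-conserving solution with finitely many particles. For homogeneity $\lambda\ge1$ the result covers general kernels and arbitrary integrable daughter distributions. For power-law daughter distributions it covers every non-constant kernel $x^\alpha y^\beta+x^\beta y^\alpha$ with $0\le\alpha\le\beta\le1$, and also the geometric cross-section $(x^{1/3}+y^{1/3})^2$. For $\lambda<1$ this identifies the finite-time singularity: all the mass turns into dust at one instant, and does so self-similarly.

## 1. Introduction

### The problem

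We study collision-induced breakage without mass transfer:
$$\partial_tf=B(f\,Kf),\qquad Kf(x)=\int_0^\infty K(x,y)f(y)\,dy,\qquad Bh(x)=\int_x^\infty b\Big(\frac xy\Big)h(y)\frac{dy}y-h(x).\tag{1}$$
Here $f(t,x)$ is the density of particles of size $x>0$. The daughter distribution $b\ge0$ always satisfies
$$\int_0^1zb(z)\,dz=1,\qquad m:=\int_0^1b(z)\,dz-1<\infty .$$
Note that $m>0$. The standard example is the power law $b(z)=(\nu+2)z^\nu$ with $\nu>-1$. The kernel $K$ is positive, symmetric and homogeneous of degree $\lambda>0$. We choose the unit of time so that $K(1,1)=1$.

Write $M_p(f)=\int x^pf$ and $Q(f)=\int f\,Kf$. A *solution* is a nonnegative $f\in C([0,T);L^1((1+x)dx))$ that satisfies the time-integrated form of (1) and has constant mass, normalised to $M_1=1$. The mass-conserving weak solutions of Giri and Laurençot [11] are solutions in this sense, by [11, Proposition 2.1] and Scheffé's lemma. The mean particle size is $s(t)=1/M_0(f(t))$.

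Call $g\ge0$ *normalised* if $M_0(g)=M_1(g)=1$. A *profile* is a normalised $\varphi$ such that $s^{-2}\varphi(x/s)$ is a solution for some function $s(t)$. The *dynamical scaling hypothesis* asserts that every solution satisfies
$$f(t,x)\approx s(t)^{-2}\varphi(x/s(t)),$$
with a profile that does not depend on the initial datum.

### Previous results

Scaling and shattering (the loss of mass to particles of size zero) are the main subjects of the physics literature on collisional breakage [4, 7, 14, 15]. For product kernels $(xy)^{\lambda/2}$, a change of time turns (1) into the linear fragmentation equation [4, 7, 14]. For that equation, convergence to self-similarity is classical [2, 8, 10].

Giri and Laurençot [11] studied $K=x^\alpha y^\beta+x^\beta y^\alpha$ with $\alpha\le\beta\le1$. For $\alpha\ge0$ they proved global existence when $\lambda\ge1$, existence with finite lifespan when $\lambda<1$, and uniqueness under an extra moment condition. For $\alpha<0$ and power-law $b$ they proved non-existence. See [1, 12] for extensions of the existence theory.

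For non-product kernels, the best previous result on scaling is due to Jaiswal and Giri [13]. They constructed at least one self-similar profile for this family when $\lambda\in(1,2]$, allowing also some non-integrable $b$. To our knowledge, uniqueness of the profile and convergence to it were open outside the exactly solvable cases. So was the nature of the singularity for $\lambda<1$.

### New results

We use two classes of kernels.

* **(H$_\alpha$)**, with $\alpha>0$: the function $y\mapsto y^{-\alpha}K(x,y)$ is nondecreasing, and $y\mapsto K(x,y)/y$ is nonincreasing.
* **(P)**: $K(x,y)=\sum_{i=0}^nc_ix^{\gamma_i}y^{\lambda-\gamma_i}$ with $c_i>0$ and $0\le\gamma_0<\dots<\gamma_n\le1$. Symmetry means $\gamma_{n-i}=\lambda-\gamma_i$ and $c_{n-i}=c_i$.

**Theorem 1.** *Let $K$ belong to either class. Every $f^{in}\ge0$ with $M_1=1$ and $M_0<\infty$ gives a unique maximal solution on an interval $[0,T)$, and $s(t)\downarrow0$ as $t\uparrow T$. There is $C=C(K,b)$ such that, once $s(t)\le s(0)/e$,*
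$$C^{-1}s^\lambda\le-s'\le Cs^\lambda,\qquad M_2(f(t))\le Cs(t).$$
*In particular, $T<\infty$ if and only if $\lambda<1$, and $xf(t,x)\,dx\rightharpoonup\delta_0$ as $t\uparrow T$.*

**Theorem 2 (dynamical scaling).** *Assume one of the following.*

* **(A)** *$K$ satisfies (H$_\alpha$), $b$ is arbitrary, and $\lambda>1-c_*$, where $c_*>0$ depends only on $\alpha$ and $b$. This includes every $\lambda\ge1$.*
* **(B)** *$K=(x^\lambda+y^\lambda)/2$ with $0<\lambda\le1$, and $b$ is arbitrary.*
* **(C)** *$K$ satisfies (P), with any $\lambda>0$, and $b$ is a power law.*

*Then there is exactly one profile $\varphi$, and every maximal solution satisfies*
$$\int_0^\infty(1+x^2)\,\big|s(t)^2f(t,s(t)x)-\varphi(x)\big|\,dx\longrightarrow0\qquad(t\uparrow T).\tag{2}$$
*With $\omega=mQ(\varphi)$, the mean size satisfies*
$$\begin{cases}s(t)\sim((\lambda-1)\omega t)^{-1/(\lambda-1)}&\text{if }\lambda>1,\\ \log s(t)\sim-\omega t&\text{if }\lambda=1,\\ s(t)\sim((1-\lambda)\omega(T-t))^{1/(1-\lambda)}&\text{if }\lambda<1.\end{cases}$$
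*In case (A), the integral in (2) is at most $C(s(t)/s(0))^\delta$ once $s(t)\le s(0)/e$. The constants $C,\delta>0$ do not depend on the initial datum.*

For the kernels of [11] with power-law $b$, this settles the hypothesis on the whole range $0\le\alpha\le\beta\le1$. It holds except for the constant kernel, where it fails (see the end of Section 3). For arbitrary $b$, it holds whenever $\alpha+\beta\ge1$ or $\alpha=0<\beta$.

For the remaining pairs $(K,b)$ with $\lambda<1$ we prove only Theorem 1. We do not treat mass transfer, or daughter distributions that depend on the collision partner.

The proofs rest on a comparison principle that holds for every $b$. Cases (A), (B) and (C) combine it with three different barrier arguments.

## 2. The tagged fragment and well-posedness

Put $k(x)=K(x,1)$ and $L(x,y)=K(x,y)/y$. In both classes, $K$ is nondecreasing in $y$ and $L$ is nonincreasing in $y$. Hence
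$$k(x)\min(1,y)\le K(x,y)\le k(x)\max(1,y),\qquad\min(1,x)\le k(x)\le\max(1,x).\tag{3}$$
Set $\varepsilon=\alpha$ in class (H$_\alpha$) and $\varepsilon=\lambda/2$ in class (P). Then $k(x)\ge x^\varepsilon$ for $x\ge1$; in class (P) this is the AM–GM inequality.

A *rate* is a measurable function with $0\le a_t(x)\le C(1+x)$, locally uniformly in $t$. We use the classical tagged fragment [2, 10]. Let $Z,Z_1,Z_2,\dots$ have density $zb(z)$ and let $E_0,E_1,\dots$ be unit exponential variables, all independent of each other and of $X_0$. Put $T_0=0$ and
$$T_{j+1}=\inf\Big\{t\ge T_j:\int_{T_j}^ta_r(X_0Z_1\cdots Z_j)\,dr\ge E_j\Big\},\qquad X_t=X_0Z_1\cdots Z_j\ \text{ on }[T_j,T_{j+1}).$$
Given $X_0$, the rates encountered in a bounded time interval are bounded, so there is no explosion. Since $\mathbb EZ^{-1}=m+1<\infty$, Dynkin's formula applies, given $X_0$, to every power $x^p$ with $p\ge-1$.

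**Lemma 1.**

(a) *If $a\le\tilde a$ and both processes are built from the same variables, then $\tilde X_t\le X_t$.*

(b) *If $X_0$ has law $xf^{in}dx$ with $M_0(f^{in})<\infty$, then $X_t$ has law $xf(t,x)dx$. Here $f$ is the unique nonnegative solution of mass one of $\partial_tf=B(af)$ with $f(0)=f^{in}$. Moreover $\frac d{dt}M_0(f)=m\int af$.*

*Proof.* For (a), induction gives $\tilde T_j\le T_j$.

For (b), decompose the law according to the number of jumps. This gives the series obtained by iterating Duhamel's formula with the loss term $-af$ as integrating factor. Every nonnegative solution dominates this series. The series has mass one, so it is the only solution of mass one. Dynkin's formula for $1/x$ and Gronwall's lemma give the finiteness of $M_0$ and the last identity. ∎

Write $\preceq$ for the stochastic order. Let $X$ and $\tilde X$ have laws $xf\,dx$ and $x\tilde f\,dx$. Since $Kf(x)=\mathbb EL(x,X)$,
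$$\tilde X\preceq X\quad\Longrightarrow\quad K\tilde f\ge Kf.\tag{4}$$

**Existence.** Let $a^{(0)}=0$. Let $f^{(j)}$ be given by Lemma 1 with rate $a^{(j)}$, and put $a^{(j+1)}=Kf^{(j)}$. By Lemma 1(a) and (4), the rates increase with $j$.

Put $\Lambda=1+M_0(f^{in})$. By (3), $Kf\le(1+x)(1+M_0(f))$. Induction and Gronwall's lemma therefore give $1+M_0(f^{(j)}(t))\le2\Lambda$ for $t\le(\log2)/(2m\Lambda)$.

On this interval, $a^{(j)}$ increases to a positive rate $a$, and the jump times decrease to those for $a$. Thus $X^{(j)}_t\downarrow X_t$ almost surely for each $t$. Monotone convergence gives $a=Kf$, so $f$ solves (1).

The solution can be continued as long as $M_0$ stays bounded. Hence $M_0\to\infty$ if $T<\infty$. If $T=\infty$, then $Kf(t)\ge Kf^{in}>0$ forces $X_t\to0$, and again $M_0\to\infty$.

**Uniqueness.** Let $f$ and $\tilde f$ be solutions with the same initial datum. By (3), the function
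$$G(t,\theta)=\sup_x\frac{Kf(t)(x)}{K\tilde f(\theta)(x)}$$
is positive and continuous. Use Peano's theorem to solve $\theta'=G(t,\theta)$ with $\theta(0)=0$.

Then $\tilde f(\theta(t))$ solves the linear equation with rate $\theta'K\tilde f(\theta)\ge Kf(t)$. Lemma 1 gives $\tilde X_{\theta(t)}\preceq X_t$, and (4) then gives $\theta'\le1$. So $\theta$ exists on the whole common interval, $\theta(t)\le t$, and $\tilde X_t\preceq X_t$. By symmetry, $f=\tilde f$.

## 3. The rescaled equation

For a rate $A_\tau(x)$, the *$A$-process* is $e^\tau$ times the tagged fragment with rate $A_\tau(e^\tau x)$. Its generator is
$$\mathcal L\psi(x)=x\psi'(x)+A_\tau(x)\big(\mathbb E\psi(xZ)-\psi(x)\big).$$
If its law is $xg_\tau\,dx$, then
$$\partial_\tau g+x\partial_xg+2g=B(A_\tau g).\tag{5}$$
Let $S_{r,\tau}$ be the solution operator of this linear equation. Put $\|g\|=\int(1+x^2)|g|$. This is the total variation of $xg\,dx$ with weight $W(x)=x+1/x$, and we use it for measures too.

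We will repeatedly use the following **change of frame**. Let $\xi$ be $C^1$ with $1+\xi'>0$, and put $\sigma=\tau+\xi(\tau)$. Multiplying an $A$-process by $e^{\xi(\tau)}$ gives, in the time $\sigma$, a process of the same kind with rate
$$A_\tau(e^{-\xi}x)/(1+\xi').\tag{6}$$

Let $f$ be a maximal solution. After a dilation we may assume $s(0)=1$. Set $\tau=-\log s\in[0,\infty)$ and $g_\tau(x)=s^2f(t,sx)$. Then $g_\tau$ is normalised. By homogeneity and Lemma 1,
$$s'=-mQ(g_\tau)s^\lambda,\tag{7}$$
and $g$ solves (5) with $A_\tau=A[g_\tau]$, where
$$A[g]:=\frac{Kg}{mQ(g)}.$$
Thus the profiles are exactly the normalised $\varphi$ that are stationary for the rate $A[\varphi]$.

**Lemma 2.** *Suppose $A_\tau(x)\ge c_0x^\varepsilon$ for $x\ge1$, and let $p>0$. For $\tau\ge1$, the $p$-th moment of the $A$-process is at most $C(p,c_0,\varepsilon,b)$, whatever its initial law.*

*Proof.* We have $\mathcal Lx^p\le Cx^p-cx^{p+\varepsilon}$. For a deterministic starting point, Jensen's inequality shows that the moment $v$ satisfies $v'\le Cv-cv^{1+\varepsilon/p}$. This bounds $v(\tau)$ for $\tau\ge1$ independently of $v(0)$. ∎

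Call a rate *regular* if, for some $C$,
$$C^{-1}k\le A_\tau\le Ck,\qquad mA_\tau\le\tfrac34\ \text{ on }(0,1/C).\tag{8}$$

**Lemma 3.** *For $\tau\ge1$ we have $M_2(g_\tau)\le C$ and $\int\min(1,y)g_\tau\ge1/C$, and $A[g_\tau]$ satisfies (8). The constant depends only on $K$ and $b$. In class (H$_\alpha$) it depends only on $\alpha$ and $b$.*

*Proof.* Let $g$ be normalised and $A=A[g]$. We first show that
$$A(x)\ge x^\varepsilon/(2m)\qquad(x\ge1).\tag{9}$$

In class (H$_\alpha$) we need only that $x^{-\alpha}A$ is nondecreasing, that $A/x$ is nonincreasing, and that $m\int Ag=1$. Indeed $A(x)\le A(1)(1+x)$, so $A(1)\ge1/(2m)$, and (9) follows.

In class (P),
$$mA(x)=\sum_i\theta_i\frac{x^{\gamma_i}}{M_{\gamma_i}(g)},\qquad\theta_i=\frac{c_iM_{\gamma_i}(g)M_{\lambda-\gamma_i}(g)}{Q(g)}=\theta_{n-i},\qquad\sum_i\theta_i=1.$$
Since $M_{\gamma_i}(g)\le1$, the AM–GM inequality gives (9).

Lemma 2 now bounds $M_2(g_\tau)$. Jensen's inequality for the probability measure $yg_\tau\,dy$ gives
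$$\int\min(1,y)g_\tau\ge\int\frac{yg_\tau}{1+y}\ge\frac1{1+M_2(g_\tau)}.$$
By (3), $Q(g_\tau)$ and $Kg_\tau/k$ are bounded above and below.

It remains to check the second condition in (8). In class (H$_\alpha$) it follows from $k\le x^\alpha$ on $(0,1)$. In class (P), the moments $M_{\gamma_i}(g_\tau)$ are bounded below, and the constant term of $mA$, if there is one, equals $\theta_0\le\frac12$. ∎

Section 2, Lemma 3, equation (7) and the identity $M_2(f)=sM_2(g)$ prove **Theorem 1**.

The next lemma is Harris' theorem, proved by the argument of Hairer and Mattingly [16].

**Lemma 4.** *Let $A$ be a regular rate. There are $C,\delta>0$, depending only on $K$, $b$ and the constant in (8), such that*
$$\|S_{r,\tau}h\|\le Ce^{-\delta(\tau-r)}\|h\|\qquad\text{whenever }M_1(h)=0.\tag{10}$$
*If $A$ does not depend on time, it has a unique stationary density $\varphi_A$ of mass one and finite norm. All its moments $M_p$ with $p\ge0$ are finite, and*
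$$m\int A\varphi_A=M_0(\varphi_A).\tag{11}$$

*Proof.* We have $\mathcal L(1/x)=(mA_\tau-1)/x$ and $\mathcal Lx=x-(1-\mathbb EZ)xA_\tau$. By (8), $\mathcal LW\le-W/4+C$. So $S_{r,\tau}$ is uniformly bounded. Also, one unit of time after starting at $x$, the mean of $W$ is at most $\gamma W(x)+C_1$, where $\gamma=e^{-1/4}$. Choose $R$ so that $\gamma V+2C_1\le\frac{1+\gamma}2V$ for $V\ge R$.

Let $p_0\ge0$ be a nonzero, bounded, compactly supported function below the density of $-\log Z$. For even $j$, the convolution power $p_0^{*j}$ is continuous, and it is positive on an interval whose length grows linearly in $j$. Fix $j$ so that this length exceeds $2\log R+1$.

Consider paths of unit duration that start in $\{W\le R\}$ and make exactly $j$ jumps, with logarithmic sizes in the support of $p_0$. They stay in a compact set, on which the rates are bounded above and below. Hence the logarithm of the final size has a law dominating $c\,p_0^{*j}(\log x+1-\cdot)$. Any two such laws therefore share mass at least $\eta$, for some fixed $\eta>0$.

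Use the weight $1+\iota W$ with $\iota=\eta/(2C_1)$. For two starting points $x,x'$, put $V=W(x)+W(x')$. The weighted distance between the two laws after unit time is at most
$$2+\iota\tfrac{1+\gamma}2V\quad\text{if }V\ge R,\qquad\qquad2-\eta+\iota\gamma V\quad\text{if }V\le R.$$
Both bounds are at most $\theta(2+\iota V)$ for a fixed $\theta<1$. Integrating over the positive and negative parts of $xh\,dx$ gives a contraction in an equivalent norm. This proves (10).

Banach's fixed point theorem gives $\varphi_A$. Lemma 2 bounds its moments, and Lemma 1(b) gives (11). ∎

Suppose that (10) holds and $g$ solves (5). Let $\varphi$ be a stationary density of mass one for another rate $A_*$, with $M_0(\varphi)+M_3(\varphi)<\infty$. Duhamel's formula reads
$$g_\tau-\varphi=S_{1,\tau}(g_1-\varphi)+\int_1^\tau S_{r,\tau}B\big((A_r-A_*)\varphi\big)\,dr.$$
To verify it, return to unrescaled sizes and pair the self-similar density with a bounded solution of the backward equation. The product rule applies because $M_2(\varphi)<\infty$. Since $M_1(Bh)=0$ and $\|Bh\|\le(m+2)\|h\|$, we obtain
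$$\|g_\tau-\varphi\|\le Ce^{-\delta\tau}\|g_1-\varphi\|+C\int_1^\tau e^{-\delta(\tau-r)}\|(A_r-A_*)\varphi\|\,dr.\tag{12}$$

It is therefore enough to prove that the rates converge. Once all solutions converge to one profile, that profile is unique, and the asymptotics of $s$ follow from (7).

*Remark.* For $K=1$ the rate is $A=1/m$. The logarithm of the $A$-process is then a compound Poisson process with drift, and it spreads like $\sqrt\tau$. No rescaling of sizes gives a profile, so the condition $\lambda>0$ is necessary.

## 4. Proof in case (A)

### Existence of a profile

Let $\mathcal A$ be the set of functions $A$ such that $C^{-1}k\le A\le Ck$, $x^{-\alpha}A$ is nondecreasing, and $A/x$ is nonincreasing. Here $C$ is the constant of Lemma 3. The set $\mathcal A$ is convex and compact for locally uniform convergence, and its elements are uniformly regular.

For $A\in\mathcal A$, put $\ell=1/M_0(\varphi_A)$ and $\hat\varphi(x)=\ell^2\varphi_A(\ell x)$. Then $\hat\varphi$ is normalised and stationary for $A(\ell\,\cdot)$. By (11),
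$$m\int A(\ell x)\hat\varphi(x)\,dx=1.$$
So $A(\ell\,\cdot)$ satisfies (9), and the proof of Lemma 3 shows that $A[\hat\varphi]\in\mathcal A$.

By (12), $\|\varphi_{A'}-\varphi_A\|\le C\|(A'-A)\varphi_A\|$. Hence the map $A\mapsto A[\hat\varphi]$ is continuous, and the Schauder–Tychonoff theorem gives a fixed point. At a fixed point we also have $m\int A\hat\varphi=1$. Since $A$ is strictly increasing, $\ell=1$. Thus $\varphi=\varphi_A$ is a profile.

### Convergence

We squeeze the solution between two moving copies of the profile. The idea comes from the theory of travelling fronts [3, 9]. Here each copy moves at the extremal speed allowed by Lemma 1(a).

Let $A_*=A[\varphi]$ and $A_\tau=A[g_\tau]$, and let $X_*$ have law $x\varphi\,dx$. Put $\tilde g_\tau=S_{1,\tau}\varphi$. By Lemmas 3 and 4,
$$\|g_\tau-\tilde g_\tau\|\le Ce^{-\delta\tau}.\tag{13}$$
Define $\xi_\pm$ by $\xi_\pm(1)=0$ and
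$$1+\xi_+'=\sup_x\frac{A_\tau(x)}{A_*(e^{\xi_+}x)},\qquad1+\xi_-'=\inf_x\frac{A_\tau(x)}{A_*(e^{\xi_-}x)}.$$
The right-hand sides are continuous in $\tau$ and locally Lipschitz in $\xi$. They are at most $Ce^{-\alpha\xi}$ for $\xi\ge0$, and at least $C^{-1}e^{-\alpha\xi}$ for $\xi\le0$. Hence $|\xi_\pm|\le C$ and $C^{-1}\le1+\xi_\pm'\le C$, with $C=C(\alpha,b)$.

By (6), the law of $e^{-\xi_+}X_*$ evolves with rate $(1+\xi_+')A_*(e^{\xi_+}x)\ge A_\tau(x)$. The reverse inequality holds for $\xi_-$. Let $\tilde X$ have law $x\tilde g_\tau\,dx$. Lemma 1(a) gives
$$e^{-\xi_+}X_*\preceq\tilde X\preceq e^{-\xi_-}X_*.$$
In particular, $D:=\xi_+-\xi_-\ge0$. By the quantile coupling we may write $\tilde X=e^{-H}X_*$, with a random $H\in[\xi_-,\xi_+]$.

For a bounded random variable $J$, put $F_x(J)=\log\mathbb EL(x,e^{-J}X_*)$. This is nondecreasing in $J$. By (3) and (13), uniformly in $x$,
$$\log Kg_\tau(x)=F_x(H)+O(e^{-\delta\tau}).$$
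For a constant $\xi$, homogeneity gives
$$\log K\varphi(e^\xi x)=F_x(\xi)+(\lambda-1)\xi.$$
The factors $Q$ cancel in the following ratio, so
$$\log\frac{1+\xi_+'}{1+\xi_-'}\le Ce^{-\delta\tau}-(\lambda-1)D-\Gamma,\tag{14}$$
where
$$\Gamma=\inf_x\big[F_x(\xi_+)-F_x(H)\big]+\inf_x\big[F_x(H)-F_x(\xi_-)\big]\ge0.$$

We claim that if $\lambda\le1+\alpha/2$, then $\Gamma\ge c_*D$ with $c_*=c_*(\alpha,b)>0$. By symmetry and homogeneity, $y^{\alpha-\lambda}K(x,y)$ is nonincreasing in $y$. Hence so is $y^{\alpha/2}L(x,y)$. For $\xi_-\le J\le J'\le\xi_+$, the bounds (3) then give
$$\mathbb EL(x,e^{-J'}X_*)-\mathbb EL(x,e^{-J}X_*)\ge c\,k(x)\,\mathbb E\big[(J'-J)\min(1,1/X_*)\big].$$
They also give $\mathbb EL(x,e^{-J'}X_*)\le Ck(x)$. Therefore
$$F_x(J')-F_x(J)\ge c\,\mathbb E\big[(J'-J)\min(1,1/X_*)\big].$$
Add this inequality for the pairs $(H,\xi_+)$ and $(\xi_-,H)$. The variable $H$ cancels, and Lemma 3 proves the claim.

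So whenever $\lambda>1-c_*$, the right-hand side of (14) is at most $Ce^{-\delta\tau}-cD$ for some $c>0$. Since $1+\xi_\pm'$ are bounded above and below,
$$D'\le Ce^{-\delta\tau}-cD.$$
After decreasing $\delta$, we get $D=O(e^{-\delta\tau})$.

Next, $M_0(\tilde g_\tau)=\mathbb E[e^H/X_*]$ lies in $[e^{\xi_-},e^{\xi_+}]$, and it equals $1+O(e^{-\delta\tau})$ by (13). Hence $\xi_\pm=O(e^{-\delta\tau})$. Since $|F_x(H)-F_x(0)|\le\max|\xi_\pm|$, it follows that
$$Kg_\tau/K\varphi=1+O(e^{-\delta\tau})\quad\text{uniformly in }x.$$
The identity $\int g_\tau K\varphi=\int\varphi Kg_\tau$ gives the same estimate for $Q(g_\tau)/Q(\varphi)$. Thus $|A_\tau-A_*|\le Ce^{-\delta\tau}k$, and (12) gives exponential convergence in $\tau$. No constant depends on $f^{in}$. ∎

## 5. Proof in case (B)

Here
$$A_\tau(x)=\frac{1+u(\tau)x^\lambda}{2m},\qquad u(\tau)=\frac1{M_\lambda(g_\tau)},$$
and $1\le u\le C$ for $\tau\ge1$.

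Let $\varphi$ be the normalised dilate of the stationary density for the regular rate $(1+x^\lambda)/(2m)$. It is stationary for $A_*=(1+u_*x^\lambda)/(2m)$, for some $u_*>0$. By (11), $u_*M_\lambda(\varphi)=1$, so $\varphi$ is a profile. By (12), it suffices to show that $u\to u_*$.

Define $\xi$ by $\xi(1)=0$ and
$$1+\xi'=(u/u_*)e^{-\lambda\xi},$$
and put $\sigma=\tau+\xi$. The function $\xi$ is bounded. Let $\xi^+$ and $\xi^-$ be its upper and lower limits as $\tau\to\infty$.

We separate the jumps caused by the constant part of the rate. Let $U$ start at $U(0)=1$ and be multiplied by an independent copy of $Z$ at rate $1/(2m)$. Put $q=1-\lambda$. Then
$$\mathbb EU(r)^{-q}=e^{dr},\qquad d=\frac{\mathbb EZ^{-q}-1}{2m}\le\frac q2<\frac12.$$
The inequality holds because $q\mapsto\mathbb EZ^{-q}-1$ is convex, vanishes at $0$, and equals $m$ at $1$.

Fix $\zeta\notin[\xi^-,\xi^+]$ and a large $\tau_0$. Given $U$, let $Y$ and $Y^*$ be tagged fragments started from $1$ at time $\tau_0$. Couple them as in Lemma 1(a), with respective rates
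$$\frac{u(\tau)e^{\lambda\tau}}{2m}\big(U(\tau)y\big)^\lambda\qquad\text{and}\qquad\frac{u(\tau)e^{\lambda\tau}}{2m}\big(U(\sigma-\zeta)y\big)^\lambda.$$
Put $X=U(\tau)Y$ and $X^*=U(\sigma-\zeta)Y^*$. Then $e^\tau X$ is an $A$-process. Since $ue^{\lambda\tau}d\tau=u_*e^{\lambda\sigma}d\sigma$, the process $e^\sigma X^*$ is an $A_*$-process in the time $\sigma$. Lemma 4 gives
$$\mathbb EX^{-q}\sim e^{q\tau}/u(\tau),\qquad\mathbb E(X^*)^{-q}\sim e^{q\sigma}/u_*.\tag{15}$$

Suppose $\zeta>\xi^+$. Then $\sigma-\zeta\le\tau$ for $\tau\ge\tau_0$, so $Y^*\le Y$. The variable $Y^*_\tau$ is independent of the multiplicative increments of $U$ after time $\sigma-\zeta$. Hence
$$\mathbb EX^{-q}\le\mathbb E\big(U(\tau)Y^*\big)^{-q}=e^{d(\zeta-\xi)}\,\mathbb E(X^*)^{-q}.$$
If $\zeta<\xi^-$, then $Y\le Y^*$, and the same argument gives $\mathbb E(X^*)^{-q}\le e^{d(\xi-\zeta)}\,\mathbb EX^{-q}$.

Insert (15) and let $\zeta\to\xi^\pm$. Since $\log(1+\xi')=\log(u/u_*)-\lambda\xi$, we obtain
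$$-\xi-d(\xi^+-\xi)-o(1)\le\log(1+\xi')\le-\xi+d(\xi-\xi^-)+o(1).\tag{16}$$

A bounded $C^1$ function approaches its upper limit along a sequence on which its derivative tends to zero, and likewise its lower limit. Along these sequences, (16) gives
$$\xi^+\le d(\xi^+-\xi^-),\qquad-\xi^-\le d(\xi^+-\xi^-).$$
As $2d<1$, we conclude that $\xi^+=\xi^-=0$. Now (16) gives $\xi'\to0$, and so $u\to u_*$. ∎

## 6. Proof in case (C)

For small $\lambda$ the term $-(\lambda-1)D$ in (14) has the wrong sign and need not be dominated by $\Gamma$. We instead pass to a frame in which the nonlinearity acts as a negative feedback, and use a small-gain argument in the spirit of [5, 6]. The symmetry of $K$ is what excludes oscillations.

### A frame with fixed leading coefficient

For $\rho\in(0,\infty)^n$ and a density $h$, define
$$a_\rho(x)=\sum_{i=0}^n\rho_{i+1}\cdots\rho_n\,x^{\gamma_i},\qquad R_i(h)=\frac{c_{i-1}M_{\lambda-\gamma_{i-1}}(h)}{c_iM_{\lambda-\gamma_i}(h)}\quad(1\le i\le n).$$
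Then
$$Kh=c_nM_{\gamma_0}(h)\,a_{R(h)}.\tag{17}$$
Vectors are ordered componentwise.

Let $u(\tau)\in[1/C,C]$ be the coefficient of $x^{\gamma_n}$ in $A[g_\tau]$. Solve $1+\xi'=ue^{-\gamma_n\xi}$ with $\xi(1)=0$. The function $\xi$ is bounded. Put $\sigma=\tau+\xi$ and $h_\sigma(x)=e^{-2\xi}g_\tau(e^{-\xi}x)$.

By (6), $h$ solves (5) with a rate that is proportional to $Kh_\sigma$ and has leading coefficient one. This rate is therefore $a_{\rho(\sigma)}$, where $\rho(\sigma)=R(h_\sigma)$.

Since $\xi$ is bounded, (10) and (12) remain valid in this frame. By Lemma 3, $\rho(\sigma)$ stays in a compact subset of $(0,\infty)^n$. It is also Lipschitz in $\sigma$, because the derivatives of moments of order at most one are controlled by $M_0+M_2$.

Put $\kappa=\nu+2$. With $h=x^\nu v$, equation (5) with rate $a$ becomes
$$\partial_\sigma v+x\partial_xv+\kappa v+av=\kappa\int_x^\infty av\,\frac{dy}y.\tag{18}$$
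So the rate $a_\rho$ has the stationary solution
$$\varphi_\rho=x^\nu w_\rho,\qquad w_\rho(x)=C_\rho\exp\Big(-\int_1^xa_\rho(y)\frac{dy}y\Big).$$
Call $\rho$ *admissible* if $a_\rho(0)<\nu+1$. This condition is open, and it is automatic when $\gamma_0>0$. For admissible $\rho$ we have $M_0(\varphi_\rho)<\infty$, and we choose $C_\rho$ to give mass one. Integration by parts gives
$$\int a_\rho\varphi_\rho=(\nu+1)M_0(\varphi_\rho).\tag{19}$$

### A likelihood-ratio comparison

**Lemma 5.** *Let $\bar\rho$ be admissible. Let $\tilde h$ solve the linear equation with rate $a_{\rho(\sigma)}$ and $\tilde h_{\sigma_0}=\varphi_{\bar\rho}$. If $\rho(\sigma)\ge\bar\rho$ for all $\sigma\ge\sigma_0$, then $r=\tilde h/\varphi_{\bar\rho}$ is nonincreasing in $x$. If $\rho(\sigma)\le\bar\rho$ for all $\sigma\ge\sigma_0$, then $r$ is nondecreasing in $x$.*

*Proof.* Write $a=a_{\rho(\sigma)}$, $\bar a=a_{\bar\rho}$ and $w=w_{\bar\rho}$. From (18),
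$$\partial_\sigma r+x\partial_xr=\frac\kappa{w(x)}\int_x^\infty a(y)w(y)\big(r(y)-r(x)\big)\frac{dy}y+V_\sigma(x)r,$$
where
$$V_\sigma(x)=\kappa\int_x^\infty\Big(\frac a{\bar a}-1\Big)(y)\,\frac{-w'(y)}{w(x)}\,dy-(a-\bar a)(x).$$

Suppose $\rho\ge\bar\rho$. Then $a-\bar a$ has nonnegative coefficients, so it is nondecreasing. The ratio of the $i$-th coefficients of $a$ and $\bar a$ is nonincreasing in $i$, so $a/\bar a$ is nonincreasing in $x$. The integral in $V_\sigma$ is the average of $a/\bar a-1$ over $(x,\infty)$ with respect to the fixed measure $-w'dy$. Hence $V_\sigma$ is nonincreasing, and it is strictly decreasing if $\rho\ne\bar\rho$. These monotonicities reverse when $\rho\le\bar\rho$.

Let $Y$ run backwards in time from $Y_\sigma=x$. Between jumps it shrinks at unit exponential rate. From a point $x$ it jumps to $dy$, with $y>x$, at rate $\kappa a(y)w(y)\,dy/(y\,w(x))$. The total jump rate is at most $\kappa\sup a/\bar a$, which is bounded. Then
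$$r(\sigma,x)=\mathbb E\exp\int_{\sigma_0}^\sigma V_\theta(Y_\theta)\,d\theta.\tag{20}$$
Indeed, expanding the right-hand side in the number of jumps gives, term by term, the Duhamel series of Lemma 1 divided by $\varphi_{\bar\rho}$. All terms are nonnegative.

We couple all starting points using one Poisson measure of points $(\theta,y,z)$, with $z>0$ and intensity $\kappa a_{\rho(\theta)}(y)w(y)y^{-1}d\theta\,dy\,dz$. A particle at $x$ jumps to $y$ if $y>x$ and $z<1/w(x)$.

The function $1/w$ is increasing. So if $x\le x'$ and the lower particle jumps to $y$, the upper one ends at $\max(x',y)$. The coupling therefore preserves order, and (20) proves the lemma. ∎

We will use the following identity. For $0\le\gamma<\gamma'\le1$ and $\tilde h=r\phi$,
$$\begin{aligned}&M_\gamma(\tilde h)M_{\gamma'}(\phi)-M_{\gamma'}(\tilde h)M_\gamma(\phi)\\&\qquad=\iint_{x<x'}\big(r(x)-r(x')\big)\big(x^\gamma x'^{\gamma'}-x^{\gamma'}x'^\gamma\big)\phi(x)\phi(x')\,dx\,dx'.\end{aligned}\tag{21}$$
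The second factor in the integrand is positive. Thus $R(\tilde h)\le R(\phi)$ if $r$ is nonincreasing, and $R(\tilde h)\ge R(\phi)$ if $r$ is nondecreasing.

### Upper and lower limits

Take any two solutions of (1). Let $\rho_i^+$ be the larger of the two values of $\limsup\rho_i(\sigma)$. Let $\rho_i^-$ be the smaller of the two values of $\liminf\rho_i(\sigma)$. We will show that $\rho^+=\rho^-$. There is nothing to prove if $n=0$.

Let $\bar\rho$ be admissible and strictly below $\rho^-$ in each component. For either solution, apply Lemma 5 with $\sigma_0$ large. By (10), $\|h_\sigma-\tilde h_\sigma\|\to0$. So (21) gives
$$\rho^+\le R(\varphi_{\bar\rho}).$$

Such a $\bar\rho$ exists, and this shows that $\rho^+$ is admissible. Indeed, if $\gamma_0=0$, then (19) gives
$$a_{\rho^+}(0)\le a_{R(\varphi_{\bar\rho})}(0)=\frac{M_{\gamma_n}(\varphi_{\bar\rho})}{M_0(\varphi_{\bar\rho})}<\frac{\int a_{\bar\rho}\varphi_{\bar\rho}}{M_0(\varphi_{\bar\rho})}=\nu+1.$$
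Hence $\rho^-$ is admissible too, and we may also apply Lemma 5 with $\bar\rho$ slightly above $\rho^+$. Write $\varphi_\pm=\varphi_{\rho^\pm}$. Letting $\bar\rho\uparrow\rho^-$ and $\bar\rho\downarrow\rho^+$, we obtain
$$\rho^+\le R(\varphi_-),\qquad\rho^-\ge R(\varphi_+).\tag{22}$$

Now combine (17), (19), (22) and the symmetry of $K$:
$$c_n(\nu+1)M_0(\varphi_+)M_{\gamma_0}(\varphi_-)\le\int\varphi_+K\varphi_-=\int\varphi_-K\varphi_+\le c_n(\nu+1)M_0(\varphi_-)M_{\gamma_0}(\varphi_+).\tag{23}$$
Suppose, for a contradiction, that $\rho^+\ne\rho^-$.

**The case $\gamma_0>0$.** Since $a_{\rho^+}>a_{\rho^-}$, the ratio $\varphi_+/\varphi_-$ is strictly decreasing. Then (21), with $\gamma=0$ and $\gamma'=\gamma_0$, contradicts (23).

**The case $\gamma_0=0$.** The two ends of (23) are now equal. Equality in the first inequality forces
$$\rho^+=R(\varphi_-).\tag{24}$$
We show that the comparison behind (22) is in fact strict.

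Choose $i$ with $\rho_i^+>\rho_i^-$. For one of the two solutions there are times $\sigma_j\to\infty$ with $\rho_i(\sigma_j)\to\rho_i^+$. Since $\rho$ is Lipschitz, there is $\eta>0$ such that $\rho_i\ge\rho_i^-+\eta$ on $[\sigma_j-\eta,\sigma_j]$ for large $j$.

Take $\bar\rho$ strictly below $\rho^-$ and close to it, and let $\tilde h$ and $r$ be as in Lemma 5. The constants below do not depend on $\bar\rho$ or $j$.

For large $\sigma$ we have $M_0(\tilde h_\sigma)\le C$, by (10). Put $x_0=1/(8C)$. Then at least half of the mass of $\tilde h_\sigma$ lies in $(4x_0,\infty)$. Since $r$ is nonincreasing and $\varphi_{\bar\rho}$ has mass one,
$$r(\sigma,4x_0)\ge\tfrac12.$$

Start the coupled processes of Lemma 5 at time $\sigma_j$ from $x\in[x_0,2x_0]$ and $x'\in[3x_0,4x_0]$. With probability at least $c$, neither jumps during $[\sigma_j-\eta,\sigma_j]$. On this event they stay in a fixed compact set, and $Y'/Y\ge3/2$. Strict monotonicity of $V$ and compactness of the set of parameters then give $V_\theta(Y_\theta)-V_\theta(Y'_\theta)\ge c$ throughout the interval.

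Apply the Markov property in (20) at time $\sigma_j-\eta$. The complementary event contributes a nonnegative amount to the difference, so
$$r(\sigma_j,x)-r(\sigma_j,x')\ge c\,r(\sigma_j-\eta,4x_0)\ge c/2.$$
By (21), $R_i(\tilde h_{\sigma_j})\le R_i(\varphi_{\bar\rho})-c'$ for some $c'>0$. Let $j\to\infty$ and then $\bar\rho\uparrow\rho^-$. This gives $\rho_i^+\le R_i(\varphi_-)-c'$, which contradicts (24).

### Conclusion

For any two solutions, $\rho(\sigma)$ converges to the same admissible vector $\rho^\infty$. By (12), $\|h_\sigma-\varphi_{\rho^\infty}\|\to0$. Hence $\rho^\infty=R(\varphi_{\rho^\infty})$.

Let $\varphi$ be the normalised dilate of $\varphi_{\rho^\infty}$. By (17), it is stationary for a multiple of $K\varphi$. By Lemma 1(b), this multiple is $A[\varphi]$. So $\varphi$ is a profile, and it has the form
$$\varphi(x)=Cx^\nu\exp\Big(-\int_1^xA[\varphi](y)\frac{dy}y\Big).$$
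Finally, $g_\tau$ is the normalised dilate of $h_\sigma$, so $\|g_\tau-\varphi\|\to0$. This completes the proof of Theorem 2. ∎
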